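\documentclass[11pt,a4paper,UKenglish]{article}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{parskip}
\usepackage[left=2.5cm,right=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Damping of oscillations in a bi-monomeric Becker--D\"oring system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small\textbf{Abstract}
We consider the Becker--D\"oring type system with two monomer species that Doumic, Fellner, Mezache and Rezaei introduced to describe oscillations in prion depolymerisation. For size-independent rates we prove that every solution of finite mass in which both species are present converges strongly to equilibrium, as predicted by simulations and formal asymptotics. The proof rests on a Lyapunov functional built from the tails of the size distribution. We also obtain an explicit exponential rate for rapidly decaying data, and we show that changing a single polymerisation coefficient can produce time-periodic solutions.

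\textbf{Keywords} \textit{Becker--D\"oring equations}, \textit{Lyapunov functional}, \textit{convergence to equilibrium}, \textit{Hopf bifurcation}}

\section{Introduction}

This article addresses the question of whether the oscillations in a Becker--D\"oring type model for prion fibrils always die out. Depolymerisation experiments on such fibrils display oscillations that last for many periods and are only slowly damped. To explain them, the authors of \cite{DFMR} propose a scheme with two kinds of monomers, $\mathcal V$ and $\mathcal W$, and clusters $\mathcal C_j$ of size $j\geq1$:
\[
\mathcal V+\mathcal W\xrightarrow{\;k\;}2\mathcal W,\qquad
\mathcal W+\mathcal C_j\xrightarrow{\;a_j\;}\mathcal C_{j+1},\qquad
\mathcal V+\mathcal C_{j+1}\xrightarrow{\;b_{j+1}\;}\mathcal C_j+2\mathcal V.
\]
Thus one species attaches to the clusters, while the other catalyses its own release from them. The concentrations satisfy
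\begin{equation}\label{model}
\begin{split}
\partial_t v&=-kvw+v\sum_{j=2}^\infty b_jc_j,\qquad
\partial_t w=kvw-w\sum_{j=1}^\infty a_jc_j,\\
\partial_t c_j&=J_{j-1}-J_j,\quad j\geq1,
\end{split}
\end{equation}
with fluxes $J_0=0$ and $J_j=a_jwc_j-b_{j+1}vc_{j+1}$. There are two conserved quantities, the number of clusters and the mass,
\[
N\coloneqq\sum_{j=1}^\infty c_j,\qquad M\coloneqq v+w+\sum_{j=1}^\infty jc_j .
\]
We call initial data \emph{admissible} if $v(0),w(0)>0$, $c_j(0)\geq0$, $N>0$ and $M<\infty$. The first condition is natural, since a monomer species that is absent initially never appears.

A well-posedness theory for data with finite second moment is given in \cite{DFMR}. We only need bounded coefficients, for which the matter is elementary.

\begin{proposition}\label{P.existence}
Let $k>0$ and let $a_j,b_j$ be positive and bounded. For admissible data, \eqref{model} has a unique global solution in the Banach space with norm $|v|+|w|+\sum_j j|c_j|$. It conserves $N$ and $M$, and all its components are strictly positive for $t>0$.
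\end{proposition}

Indeed, the right hand side of \eqref{model} is a continuous quadratic map on this space, so there is a unique local solution, and it conserves $N$ and $M$. The functions $v,w$ solve homogeneous linear equations, and $c$ solves the forward equation of an irreducible birth--death chain with bounded rates. This gives positivity. The norm then equals $M$, so the solution is global.

For the classical Becker--D\"oring equations the long-time behaviour is governed by a free energy, which exists because of detailed balance. It yields convergence to equilibrium, with a possible loss of mass to infinitely large clusters \cite{BCP}, as well as rates \cite{JN}. Without detailed balance convergence can fail, and sustained oscillations have been found in variants with atomisation \cite{PV} or with injection and depletion \cite{NPSV}. In \eqref{model} all reactions are irreversible, so the classical free energy is not available.

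Our main interest is in the size-independent rates
\begin{equation}\label{constant}
a_j=a>0,\qquad b_j=b>0 .
\end{equation}
A positive equilibrium then exists if and only if $M>M_c\coloneqq N(1+\frac ak)$, cf.\ \cite{DFMR}. It is given by
\begin{equation}\label{eq-positive}
\bar v=\frac{aN}{k},\qquad \bar w=\frac{\theta bN}{k},\qquad \bar c_j=N(1-\theta)\theta^{j-1},
\end{equation}
where $\theta\in(0,1)$ is the unique solution of
\begin{equation}\label{theta}
\frac{a+\theta b}{k}+\frac1{1-\theta}=\frac MN .
\end{equation}
For $M\leq M_c$ we denote by $(\bar v,\bar w,\bar c)$ the fully depolymerised equilibrium
\begin{equation}\label{eq-boundary}
\bar v=M-N,\qquad \bar w=0,\qquad \bar c=(N,0,0,\dots).
\end{equation}

In \cite{DFMR} the stability of the equilibria with $w=0$ is analysed, and convergence is proved for the truncation to two cluster sizes, which is a planar system. For the infinite system, convergence to \eqref{eq-positive} is observed numerically. The most detailed study is that of Doumic, Fellner, Mezache and Vel\'azquez \cite{DFMV}, who take $a=b=k=M=1$ and $N=\varepsilon\ll1$. They show that \eqref{eq-positive} is linearly stable, and they describe the approach to it by formal asymptotic expansions. In their picture $(v,w)$ runs through a large number of approximate Lotka--Volterra cycles, and the evolution has four phases, the last of which takes a time of order $\varepsilon^{-3}$. (They refer to a companion paper, which we have not seen, for some rigorous results supporting this picture.) The Lotka--Volterra energy is not monotone, and the authors point to the lack of a Lyapunov functional as one of the difficulties. To our knowledge global convergence has remained open, even for small $\varepsilon$.

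We show that a Lyapunov functional does exist, and we use it to settle the question for all values of the parameters.

\begin{theorem}\label{T.main}
Assume \eqref{constant}. Every solution of \eqref{model} with admissible data satisfies
\[
|v(t)-\bar v|+|w(t)-\bar w|+\sum_{j=1}^\infty j\,|c_j(t)-\bar c_j|\to0\qquad\text{as }t\to\infty,
\]
where the limit is \eqref{eq-positive} if $M>M_c$ and \eqref{eq-boundary} if $M\leq M_c$.
\end{theorem}

Hence oscillations of any amplitude are damped, and no mass is lost in the limit, however slowly the initial distribution decays. Theorem \ref{T.main} is proved in Section \ref{sec-main}.

Tails of the size distribution and comparison arguments for them are an established tool for Becker--D\"oring type equations \cite{LM,CEL,PN}. We combine them with estimates in the style of Kru\v zkov's entropy inequalities \cite{Kruzkov} and of the decay of total variation for difference schemes \cite{Harten}, which is closely related to the monotonicity of the lap number \cite{Matano}. What is new is that these estimates can be superposed so that their boundary terms exactly cancel the coupling to the monomers.

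If the data decay fast enough, we also obtain a rate. Set
\begin{equation}\label{parameters}
\beta=\frac ba,\qquad \kappa=\frac bk,\qquad \gamma_0=\kappa(1-\sqrt\theta)^2,\qquad s(z)=\frac{\kappa(1-z)(\theta-z)}{z},
\end{equation}
and let $\gamma$ be the smallest of the numbers $\gamma_0$ and $-\Re s(z)$, where $z$ runs through the roots with $|z|<\sqrt\theta$ of
\begin{equation}\label{quartic}
P_0(z)=\kappa^2(1-z)^3(\theta-z)+\beta z^2\big(1+\kappa(1-\theta)(1-z)\big).
\end{equation}

\begin{theorem}\label{T.rate}
Assume \eqref{constant} and $M>M_c$. Then $\gamma>0$. If the data are admissible and $\sum_j\theta^{-j/2}c_j(0)<\infty$, then for every $\gamma'<\gamma$
\[
|v(t)-\bar v|+|w(t)-\bar w|+\sum_{j=1}^\infty\theta^{-j/2}|c_j(t)-\bar c_j|\lesssim e^{-aN\gamma' t}.
\]
For $a=b=k=M=1$ and $N=\varepsilon\to0$ we have $aN\gamma\sim\varepsilon^3/4$.
\end{theorem}

The number $-aN\gamma$ is exactly the spectral bound of the linearised problem in this norm. Its size for small $\varepsilon$ agrees with the duration of the last phase predicted in \cite{DFMV}. The proof is given in Section \ref{sec-rate}.

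It is also asked in \cite{DFMV} whether the damping persists for more general coefficients. In Section \ref{sec-hopf} we show that it can fail even if only one coefficient is changed.

\begin{theorem}\label{T.hopf}
Let $k=1$ and $a_j=b_j=1$ for $j\geq2$. There is an explicit number $a_*\approx6.93$ with the following property. For every $\delta>0$ there exists $a_1$ with $|a_1-a_*|<\delta$ such that \eqref{model} has a non-constant time-periodic solution with admissible data and $N/M<\delta$.
\end{theorem}

We do not determine whether these periodic solutions are stable. Nor do we justify the quantitative description of the first three phases in \cite{DFMV}, which would require estimates that are uniform in $\varepsilon$.

In what follows $x_\pm=\max(\pm x,0)$, and the constants hidden in $\lesssim$ may depend on the coefficients and on the solution, but not on $t$.

\section{Proof of Theorem \ref{T.main}}\label{sec-main}

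We measure $v$, $w$, $c_j$ and $t$ in the units $aN/k$, $bN/k$, $N$ and $1/(aN)$, and keep their names. Then $\sum_jc_j=1$. We introduce the tails and two quantities derived from them,
\[
C_j=\sum_{i>j}c_i\quad(j\geq0),\qquad p=C_1=1-c_1,\qquad m=\sum_{j=1}^\infty C_j=\sum_{j=1}^\infty(j-1)c_j .
\]
The fluxes become $J_j=\kappa(wc_j-vc_{j+1})$. Since $\partial_tC_j=J_j$, the system reads
\begin{equation}\label{scaled}
\partial_tv=\beta v(p-w),\qquad \partial_tw=w(v-1),\qquad \partial_tC_j=(LC)_j\quad(j\geq1),
\end{equation}
with $C_0=1$ and
\[
(Lx)_j=\kappa w(x_{j-1}-x_j)+\kappa v(x_{j+1}-x_j).
\]
We describe the monomers by $y=v+\beta w$ and $\lambda=w/v$. Conservation of mass becomes
\begin{equation}\label{mass}
\frac\kappa\beta\,y+m=\mu\coloneqq\frac MN-1,
\end{equation}
and $M>M_c$ is equivalent to $\beta\mu/\kappa>1$. From \eqref{scaled} we obtain
\begin{equation}\label{y-lambda}
\partial_tm=\kappa(w-vp),\qquad \partial_ty=-\beta(w-vp),\qquad \partial_t\log\lambda=y-1-\beta p .
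\end{equation}

Consider the increasing concave function
\[
g(\sigma)=\frac{\beta\sigma}{1+\beta\sigma},\qquad\sigma\geq0 .
\]
Since $g(\lambda)-g(p)=\frac{\beta(w-vp)}{y(1+\beta p)}$, it follows from \eqref{y-lambda} that
\[
\big(g(\lambda)-g(p)\big)\partial_t\log\lambda=-\Big(\frac1{1+\beta p}-\frac1y\Big)\partial_ty=-\Big(1-g(p)-\frac1y\Big)\partial_ty,
\]
that is,
\begin{equation}\label{key}
\partial_t(y-\log y)=-\frac\beta\kappa\,g(p)\,\partial_tm-\big(g(\lambda)-g(p)\big)\partial_t\log\lambda .
\end{equation}

Neither term on the right hand side has a sign. However, if $\lambda<1$ is kept fixed, then $p$ relaxes to $\lambda$ and $m$ to $\frac{p}{1-p}$. When $\lambda$ oscillates we therefore expect $p$ to lag behind $\lambda$, and $m$ to lag behind $p$. This would make both terms negative on average over a cycle. We make this precise by constructing two nonnegative functionals whose time derivatives are bounded above by $g(p)\partial_tm$ and by $(g(\lambda)-g(p))\partial_t\log\lambda$. Their dissipation will force all limit points to be equilibria, and a comparison argument will show that these have the correct mass.

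\subsection{Two functionals of the tails}

We work on $t>0$, where all $c_j$ are positive. Differential inequalities are understood to hold after integration over an arbitrary compact subinterval of $(0,\infty)$. Both functionals will be estimated by the following discrete Kato inequality.

\begin{lemma}\label{L.kato}
Let $x_j\in C^1((0,\infty))$ for $j\geq1$ and $I_j\in C((0,\infty))$ for $j\geq0$ satisfy $\partial_tx_j=I_{j-1}-I_j$, and let $\sum_j|x_j|$ and $\sum_j|I_j|$ be locally bounded in time. Suppose that for all $j\geq1$
\[
I_j\geq0\quad\text{if }x_j>0\geq x_{j+1},\qquad I_j\leq0\quad\text{if }x_j\leq0<x_{j+1}.
\]
Then
\[
\partial_t\sum_{j=1}^\infty(x_j)_+\leq I_0\one_{\{x_1>0\}}-|I_1|\one_{\{x_1x_2<0\}} .
\]
\end{lemma}

\begin{proof}
Put $\chi_j=\one_{\{x_j>0\}}$. Then $\partial_t(x_j)_+=\chi_j(I_{j-1}-I_j)$ almost everywhere. We integrate, sum over $j$ and rearrange the absolutely convergent series to get
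\[
\Big[\sum_{j=1}^\infty(x_j)_+\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\Big(\chi_1I_0+\sum_{j=1}^\infty(\chi_{j+1}-\chi_j)I_j\Big)\dd t .
\]
By assumption, $(\chi_{j+1}-\chi_j)I_j=-|I_j|$ whenever $\chi_j\neq\chi_{j+1}$.
\end{proof}

For a parameter $\sigma>0$ we define
\[
u_j^\sigma=C_j+\sigma(1-C_{j-1}),\qquad j\geq1 .
\]
This sequence is nonnegative and satisfies
\begin{equation}\label{u-properties}
u_1^\sigma=p,\qquad \lim_{j\to\infty}u_j^\sigma=\sigma,\qquad d_j\coloneqq u_{j+1}^\sigma-u_j^\sigma=\sigma c_j-c_{j+1}.
\end{equation}
In particular it is constant precisely when $c$ is the geometric distribution with ratio $\sigma$. As $L$ annihilates constants and its coefficients do not depend on $j$, we have
\begin{equation}\label{u-equation}
\partial_tu_j^\sigma=(Lu^\sigma)_j,\qquad j\geq2 .
\end{equation}
The first functional measures the size of $u^\sigma-\sigma$.

\begin{lemma}\label{L.F}
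The functional
\[
F=\int_0^1\frac{g'(\sigma)}{1-\sigma}\sum_{j=1}^\infty(u_j^\sigma-\sigma)_+\dd\sigma
\]
satisfies $0\leq F\leq m$ and
\[
\partial_tF\leq g(p)\,\partial_tm-\frac\kappa2\,g'(1)\,v\,(pc_1-c_2)^2 .
\]
\end{lemma}

\begin{proof}
Let $0<\sigma<1$ and $x_j=u_j^\sigma-\sigma=C_j-\sigma C_{j-1}$. Since $C_{j-1}\geq C_j$, we have $(x_j)_+\leq(1-\sigma)C_j$, and hence $F\leq g(1)m\leq m$.

Set $I_j=\kappa(wx_j-vx_{j+1})$ for $j\geq1$ and $I_0=(1-\sigma)\partial_tm$. By \eqref{u-equation}, $\partial_tx_j=I_{j-1}-I_j$ for $j\geq2$. This is also true for $j=1$, because
\[
I_0-I_1=\kappa\big((1-\sigma)(w-vp)-w(p-\sigma)+v(C_2-\sigma p)\big)=\kappa(wc_1-vc_2)=\partial_tp .
\]
The sign conditions of Lemma \ref{L.kato} hold, and $|I_1|\geq\kappa v|x_2|$ if $x_1x_2<0$. Therefore
\begin{equation}\label{F-level}
\partial_t\sum_{j=1}^\infty(x_j)_+\leq(1-\sigma)\one_{\{\sigma<p\}}\partial_tm-\kappa v\,|C_2-\sigma p|\,\one_{\{\sigma\in K\}},
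\end{equation}
where $K\subset(0,1)$ is the open interval with endpoints $p$ and $C_2/p$. Using $C_2-p^2=pc_1-c_2$, we compute
\[
\int_K|C_2-\sigma p|\dd\sigma=\frac{(C_2-p^2)^2}{2p}\geq\frac12(pc_1-c_2)^2 .
\]
The claim follows on multiplying \eqref{F-level} by $g'(\sigma)/(1-\sigma)$, which is at least $g'(1)$, and integrating in $\sigma$.
\end{proof}

The second functional is built from the upward and downward variations of $g(u^\sigma)$,
\[
V_\pm^\sigma=\sum_{j=1}^\infty\big(g(u_{j+1}^\sigma)-g(u_j^\sigma)\big)_\pm .
\]
By \eqref{u-properties} they are related by
\begin{equation}\label{V-difference}
V_+^\sigma-V_-^\sigma=g(\sigma)-g(p).
\end{equation}

\begin{lemma}\label{L.G}
The functional
\[
G=\int_0^\lambda V_+^\sigma\,\frac{\mathrm d\sigma}\sigma+\int_\lambda^\infty V_-^\sigma\,\frac{\mathrm d\sigma}\sigma
\]
is nonnegative and finite for $t>0$, and
\[
\partial_tG\leq\big(g(\lambda)-g(p)\big)\partial_t\log\lambda-\kappa g'(p)(wc_1-vc_2)\log\frac{wc_1}{vc_2}.
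\]
\end{lemma}

\begin{proof}
\textbf{Step 1:} We check that the integrals converge. Since $g'\leq\beta$, we have $V_+^\sigma\leq\beta\sum_j(d_j)_+\leq\beta\sigma$. Moreover $u_{j+1}^\sigma\geq\sigma c_1$ for $j\geq1$, so the concavity of $g$ gives
\[
V_-^\sigma\leq\sum_{j=1}^\infty g'(u_{j+1}^\sigma)(d_j)_-\leq g'(\sigma c_1)\sum_{j=1}^\infty c_{j+1}\leq\frac{\beta}{(1+\beta\sigma c_1)^2}.
\]

\textbf{Step 2:} Fix $\sigma$ and let $x_j=g(u_{j+1}^\sigma)-g(u_j^\sigma)$, which has the same sign as $d_j$. Then $\partial_tx_j=I_{j-1}-I_j$ with $I_j=-\partial_tg(u_{j+1}^\sigma)$. We have $I_0=-\partial_tg(p)$ and, by \eqref{u-equation},
\[
I_j=\kappa g'(u_{j+1}^\sigma)(wd_j-vd_{j+1}),\qquad j\geq1 .
\]
Since $\sum_j|d_j|\leq1+\sigma$, all assumptions of Lemma \ref{L.kato} hold. Furthermore, $x_1>0$ if and only if $\sigma>r\coloneqq c_2/c_1$. The lemma and \eqref{V-difference} yield
\begin{equation}\label{V-level}
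\partial_tV_+^\sigma\leq-\one_{\{\sigma>r\}}\,\partial_tg(p),\qquad
\partial_tV_-^\sigma\leq\one_{\{\sigma\leq r\}}\,\partial_tg(p).
\end{equation}

\textbf{Step 3:} Using \eqref{V-difference} once more, we write
\[
G=\int_0^1V_+^\sigma\,\frac{\mathrm d\sigma}\sigma+\int_1^\infty V_-^\sigma\,\frac{\mathrm d\sigma}\sigma+\int_1^\lambda\frac{g(\sigma)}\sigma\dd\sigma-g(p)\log\lambda .
\]
To the first two terms we apply \eqref{V-level}. Fubini's theorem can be used because $r$ is continuous and positive, and
\[
-\int_0^1\one_{\{\sigma>r\}}\frac{\mathrm d\sigma}\sigma+\int_1^\infty\one_{\{\sigma\leq r\}}\frac{\mathrm d\sigma}\sigma=\log r .
\]
The last two terms are continuously differentiable. Altogether,
\[
\partial_tG\leq\big(g(\lambda)-g(p)\big)\partial_t\log\lambda-\log\frac\lambda r\;\partial_tg(p),
\]
and it remains to insert $\partial_tp=\kappa(wc_1-vc_2)$.
\end{proof}

Adding \eqref{key} and the inequalities of Lemmas \ref{L.F} and \ref{L.G}, we arrive at the Lyapunov functional.

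\begin{proposition}\label{P.lyapunov}
For every solution with admissible data,
\[
H=y-\log y+\frac\beta\kappa F+G
\]
is finite for $t>0$ and satisfies $H\geq1$ and
\[
\partial_tH\leq-\frac\beta2g'(1)\,v\,(pc_1-c_2)^2-\kappa g'(1)(wc_1-vc_2)\log\frac{wc_1}{vc_2}\leq0 .
\]
\end{proposition}

\subsection{Convergence to equilibrium}

We now complete the proof of Theorem \ref{T.main}.

\textbf{Step 1:} We show that the dissipation tends to zero. By \eqref{mass}, $v$ and $w$ are bounded above. For $t\geq1$ we have $H(t)\leq H(1)$, so $y$ is bounded away from zero and $G$ is bounded. If $\lambda\geq1$, then \eqref{V-difference} gives
\[
G\geq\int_1^\lambda\big(g(\sigma)-g(1)\big)\frac{\mathrm d\sigma}\sigma ,
\]
which tends to infinity with $\lambda$. Hence $\lambda$ is bounded, and $v=y/(1+\beta\lambda)\geq v_0$ for $t\geq1$ and some $v_0>0$.

Since $(x-x')\log(x/x')\geq(x-x')^2/\max(x,x')$ for $x,x'>0$, Proposition \ref{P.lyapunov} shows that $pc_1-c_2$ and $wc_1-vc_2$ belong to $L^2((1,\infty))$. Both functions have bounded derivatives, and so
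\begin{equation}\label{dissipation-limit}
pc_1-c_2\to0,\qquad wc_1-vc_2\to0\qquad\text{as }t\to\infty .
\end{equation}

\textbf{Step 2:} We identify the limit points. The equations for $(v,w,c)$ define a smooth local flow on $\R^2\times\ell^1$, and our orbit is relatively compact there because $m\leq\mu$. Its $\omega$-limit set $\Omega$ is thus nonempty, compact, connected and invariant. By Step 1 and Fatou's lemma, every point of $\Omega$ satisfies
\[
v\geq v_0,\qquad \sum_{j}c_j=1,\qquad m\leq\mu,\qquad c_2=pc_1,\qquad J_1=0 .
\]
Consider a solution that lies in $\Omega$. As $J_1\equiv0$, the quantities $c_1$ and $p$ are constant. If $c_1\equiv0$, then $c_2\equiv0$, and $c_{j-1}\equiv c_j\equiv0$ implies $\kappa vc_{j+1}=\partial_tc_j\equiv0$. All $c_j$ would vanish, which is impossible. Hence $c_1>0$ and $w=vc_2/c_1=pv$.

If $J_1,\dots,J_n$ vanish identically, then $c_{n+1}=p^nc_1$ is constant, and so $J_{n+1}\equiv0$ as well. If moreover $p>0$, then $\lambda=p$ is a positive constant, and the last identity in \eqref{y-lambda} gives $v=1$. Thus on $\Omega$
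\begin{equation}\label{omega}
c_j=(1-p)p^{j-1},\qquad w=pv,\qquad p(v-1)=0 .
\end{equation}
In particular $\frac p{1-p}=m\leq\mu$ on $\Omega$. For the original solution this implies
\begin{equation}\label{limsup}
\limsup_{t\to\infty}\lambda(t)\leq\frac\mu{1+\mu}<1 .
\end{equation}

\textbf{Step 3:} We show that no mass escapes. By \eqref{limsup} there are $\sigma\in(0,1)$ and $t_0$ such that $w\leq\sigma v$ for $t\geq t_0$. The sequence $\sigma^j$ is then a supersolution, since $L$ maps it to $\kappa(1-\sigma)\sigma^{j-1}(w-\sigma v)\leq0$. Consequently $e_j=(C_j-\sigma^j)_+$ satisfies $e_0=0$ and $\partial_te_j\leq(Le)_j$ for $j\geq1$ and $t\geq t_0$.

For $R\in\mathbb N$ let $\varphi_j=\min(1,\sigma^{R-j})$. Then $0\leq\sigma(\varphi_{j+1}-\varphi_j)\leq\varphi_j-\varphi_{j-1}$, and summation by parts gives
\[
\partial_t\sum_{j=1}^\infty\varphi_je_j\leq\kappa\sum_{j=1}^\infty e_j\big(w(\varphi_{j+1}-\varphi_j)-v(\varphi_j-\varphi_{j-1})\big)\leq0 .
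\]
Therefore
\[
\sup_{t\geq t_0}\sum_{j\geq R}C_j(t)\leq\frac{\sigma^R}{1-\sigma}+\sum_{j=1}^\infty\min(1,\sigma^{R-j})\,C_j(t_0),
\]
and the right hand side tends to zero as $R\to\infty$ by dominated convergence. So whenever the solution converges to a point of $\Omega$ along a sequence $t_n\to\infty$, the sums $m(t_n)$ converge to the value of $m$ at that point. Hence \eqref{mass} holds on $\Omega$, and by Scheff\'e's lemma the convergence takes place in the norm of Theorem \ref{T.main}.

\textbf{Conclusion:} At most two points satisfy both \eqref{mass} and \eqref{omega}. The one with $p=0$ has $v=\beta\mu/\kappa$ and is the equilibrium \eqref{eq-boundary}. The one with $p>0$ exists only for $M>M_c$ and is \eqref{eq-positive}. Since $\Omega$ is connected, the solution converges to one of them. If $M>M_c$, the limit cannot be the first one, because then $\partial_t\log w=v-1\to\beta\mu/\kappa-1>0$ and $w$ would be unbounded. \qed

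\section{Proof of Theorem \ref{T.rate}}\label{sec-rate}

We first reduce the spectral problem for the linearisation to a polynomial equation. In order to use the result again in Section \ref{sec-hopf}, we allow the first coefficient to be $a_1=(1+\eta)a$ with $\eta\geq0$, the others being as in \eqref{constant}. For $\eta=0$ and $a=b=k$ the linearised problem is also studied in \cite{DFMV}.

\subsection{The linearised problem}\label{subsec-linear}

In the units of Section \ref{sec-main}, only two of the equations \eqref{scaled} change, namely to
\[
\partial_tw=w(v-1-\eta c_1),\qquad \partial_tC_1=\kappa\big((1+\eta)wc_1-vc_2\big).
\]
For every $\theta\in(0,1)$ there is a positive equilibrium
\begin{equation}\label{eq-eta}
\bar v=A\coloneqq\frac{1+\eta}{1+\eta\theta},\qquad \bar w=A\theta,\qquad \bar C_j=A\theta^j\quad(j\geq1).
\end{equation}
We consider solutions with the same mass as \eqref{eq-eta} and use the variables
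\[
q=w-\theta v,\qquad h_j=C_j-A\theta^j\quad(j\geq1).
\]
They determine $v$ and $w$, since $(v-\bar v)+\beta(w-\bar w)=-\frac\beta\kappa\sum_jh_j$ by \eqref{mass}. The system becomes a differential equation with a continuous quadratic polynomial as its right hand side, depending smoothly on $\eta$, on the Banach space
\[
Z=\R\times\ell^1_\theta,\qquad \|h\|_\theta=\sum_{j=1}^\infty\theta^{-j/2}|h_j| .
\]
Its linearisation at $0$ is $A$ times the bounded operator
\[
T(q,h)=\big(\Lambda h,\;Sh+qf\big),
\]
where, with the convention $h_0=-\eta h_1$,
\begin{gather*}
\Lambda h=\theta(\eta-\beta)h_1-\frac{\beta\theta}\kappa\sum_{j=1}^\infty h_j,\qquad f_j=\kappa(1-\theta)\theta^{j-1},\\
(Sh)_j=\kappa\big(\theta h_{j-1}-(1+\theta)h_j+h_{j+1}\big).
\end{gather*}
Recall $\gamma_0$ and $s(z)$ from \eqref{parameters}. We extend \eqref{quartic} by setting
\[
P_\eta(z)=\kappa^2(1-z)^3(\theta-z)(1+\eta z)+z^2\big(\beta(1+\eta\theta z)+\kappa(\beta-\eta)(1-\theta)(1-z)\big).
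\]

\begin{lemma}\label{L.spectrum}
A number $s$ with $\Re s>-\gamma_0$ lies in the spectrum of $T$ if and only if $s=s(z)$ for a root $z$ of $P_\eta$ with $|z|<\sqrt\theta$. In this case $\Re z>0$, and $s$ is an algebraically simple eigenvalue if the root is simple. Moreover, $-\gamma_0$ lies in the spectrum of $T$.
\end{lemma}

\begin{proof}
Let $\Re s>-\gamma_0$. The diagonal entries of $s-S$ have modulus at least $\Re s+\kappa(1+\theta)>2\kappa\sqrt\theta$, while the off-diagonal part has norm at most $2\kappa\sqrt\theta$ on $\ell^1_\theta$. So $s-S$ is invertible. The equation $(s-T)(q,h)=(\tilde q,\tilde h)$ is then equivalent to
\[
h=(s-S)^{-1}(qf+\tilde h),\qquad \Delta(s)\,q=\tilde q+\Lambda(s-S)^{-1}\tilde h,
\]
where $\Delta(s)=s-\Lambda(s-S)^{-1}f$. Hence $s$ is in the spectrum if and only if $\Delta(s)=0$. At a simple zero the resolvent has a simple pole with a residue of rank one, so the eigenvalue is algebraically simple.

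To compute $\Delta$, note that $s(z)=\kappa(z+\theta/z-1-\theta)$. The two solutions of $s(z)=s$ have product $\theta$ and satisfy $\Re(z+\theta/z)>2\sqrt\theta$. Thus they have positive real part and modulus different from $\sqrt\theta$. Let $z$ be the one with $|z|<\sqrt\theta$; it depends conformally on $s$. For $s\neq0$, the sequence $h=(s-S)^{-1}f$ is
\[
h_j=\frac{\kappa(1-\theta)}{\theta s}\Big(\theta^j-\frac{1+\eta\theta}{1+\eta z}\,z^j\Big),
\]
as this expression solves the recursion and satisfies $h_0=-\eta h_1$. Evaluating it at $j=1$ and summing the equation $(s-S)h=f$, we find
\[
\theta h_1=\frac{(1-\theta)z}{(1-z)(1+\eta z)},\qquad
\frac s\kappa\sum_{j=1}^\infty h_j=1-(1+\eta\theta)h_1=\frac{(\theta-z)(1+\eta\theta z)}{\theta(1-z)(1+\eta z)}.
\]
It follows that
\begin{equation}\label{Delta}
\Delta(s)=s+\frac{(\beta-\eta)(1-\theta)z}{(1-z)(1+\eta z)}+\frac{\beta z(1+\eta\theta z)}{\kappa(1-z)^2(1+\eta z)}=\frac{P_\eta(z)}{\kappa z(1-z)^2(1+\eta z)},
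\end{equation}
and by continuity this holds for $s=0$ as well.

For the last claim, take $q=0$ and $h_j=\frac1n\theta^{j/2}\one_{\{n<j\leq2n\}}$. Then $\|h\|_\theta=1$, while $\|(S+\gamma_0)h\|_\theta$ and $\Lambda h$ tend to zero as $n\to\infty$.
\end{proof}

Using the first expression for $\sum_jh_j$ instead of the second, we can also write
\begin{equation}\label{Delta2}
s\Delta=s^2+\beta\theta-\frac{(1-\theta)z}{(1-z)(1+\eta z)}\big((\eta-\beta)s+\beta(1+\eta\theta)\big).
\end{equation}
With $s=s(z)$, both \eqref{Delta} and \eqref{Delta2} are identities between rational functions of $z$.

\subsection{The regime of few clusters}

We next locate the roots for $\theta$ close to $1$, which corresponds to small $N/M$. Let $X,Y>0$ be defined by
\begin{equation}\label{XY}
Y^2=X(1+X),\qquad Y(1+2X)=1 .
\end{equation}
Then $(1+2X)^2=\frac12(1+\sqrt{17})$, so that $X\approx0.3002$ and $Y\approx0.6248$. We put
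\[
\eta_*=\frac{(X+Y)(1+X)}{X(1+X-Y)}\approx5.93 .
\]

\begin{lemma}\label{L.roots}
Let $\beta=\kappa=1$. If $\theta$ is sufficiently close to $1$ and $\eta\in[0,10]$, then $P_\eta$ has exactly two roots in $\{|z|<\sqrt\theta,\ \Re z>0\}$. They are simple and complex conjugate, and one of them satisfies
\[
s(z)=i+(1-\theta)\rho(\theta,\eta).
\]
Here $\rho$ is real analytic near $\{1\}\times[0,10]$, and $\Re\rho(1,\eta)=\psi(\eta)(\eta-\eta_*)$ with a smooth positive function $\psi$.
\end{lemma}

\begin{proof}
For $\theta=1$ we have $P_\eta(z)=(1+\eta z)\big((1-z)^4+z^2\big)$. The first factor does not vanish on the closed half-disc $\{|z|\leq1,\ \Re z\geq0\}$. The second vanishes if and only if $z+1/z=2\pm i$. So the half-disc contains exactly two roots $z_0$ and $\bar z_0$, both simple and in its interior, and we choose $z_0$ with $s(z_0)=i$. Rouch\'e's theorem and the implicit function theorem give all claims except the formula for $\Re\rho(1,\eta)$.

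The number $\xi=z_0/(1-z_0)$ satisfies $\xi(1+\xi)=-i$ and $\Re\xi>-\frac12$. Hence $\xi=X-iY$. We insert the root into \eqref{Delta2}, divide by $1-\theta$ and let $\theta\to1$. This gives
\begin{equation}\label{rho}
2i\rho(1,\eta)-1=\frac{\xi(1+\eta\bar z_0)}{|1+\eta z_0|^2}\,\big(1+\eta+i(\eta-1)\big).
\end{equation}
By \eqref{XY} we have $|z_0|^2=|\xi|^2/|1+\xi|^2=X/(1+X)$. Since $\xi\bar z_0=|z_0|^2(1+\xi)$, it follows that
\[
\xi(1+\eta\bar z_0)=(1+\eta)X-iY\Big(1+\frac{\eta X}{1+X}\Big).
\]
Taking imaginary parts in \eqref{rho}, we conclude that
\[
\Re\rho(1,\eta)=\frac{1+\eta}{2|1+\eta z_0|^2}\Big(\frac{X(1+X-Y)}{1+X}\,\eta-X-Y\Big).\qedhere
\]
\end{proof}

\subsection{Exponential convergence}

We return to $\eta=0$, so that $A=1$, and prove Theorem \ref{T.rate}.

\textbf{Step 1:} By Lemma \ref{L.spectrum}, the spectral bound of $T$ equals $-\gamma$, and it is attained. To see that $\gamma>0$, let $\Re s\geq0$ and let $z$ be as in \eqref{Delta}. Then
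\[
\Re\frac\theta z=\frac{\Re s}\kappa+1+\theta-\Re z>\theta,
\]
so $\zeta=(1-z)/z$ has positive real part. Since $\kappa(1-z)^2/z=s+\kappa(1-\theta)\zeta$, formula \eqref{Delta} becomes
\[
\Delta(s)=s+\frac{\beta(1-\theta)}\zeta+\frac\beta{s+\kappa(1-\theta)\zeta}.
\]
This has positive real part, so $s$ is not in the spectrum.

\textbf{Step 2:} We show that the solution tends to $0$ in $Z$. The assumption on the data means that $h(0)\in\ell^1_\theta$. By \eqref{scaled} we have the exact equation $\partial_th=Lh+qf$ with $h_0=0$. As $L$ is bounded on both $\ell^1$ and $\ell^1_\theta$, the solution remains in $\ell^1_\theta$, and
\[
\partial_t\|h\|_\theta\leq-\kappa\big(v+w-\theta^{1/2}v-\theta^{-1/2}w\big)\|h\|_\theta+|q|\,\|f\|_\theta .
\]
By Theorem \ref{T.main}, $(v,w)\to(1,\theta)$. Hence $q\to0$, and the coefficient of $\|h\|_\theta$ tends to $-\gamma_0<0$. Therefore $\|h\|_\theta\to0$.

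\textbf{Step 3:} Let $0<\gamma'<\gamma''<\gamma$. Since $T$ is bounded, $\|e^{tT}\|\lesssim e^{-\gamma''t}$. The remainder in the equation for $(q,h)$ is quadratic, and $(q,h)\to0$. Duhamel's formula, started at a sufficiently large time, and Gronwall's lemma give $|q|+\|h\|_\theta\lesssim e^{-\gamma't}$. In the original variables this is the claimed estimate.

\textbf{Step 4:} If $a=b=k=M=1$ and $N=\varepsilon\to0$, then \eqref{theta} gives $1-\theta\sim\varepsilon$, and so $\gamma_0\sim\varepsilon^2/4$. For the two roots in Lemma \ref{L.roots} we have $-\Re s(z)\sim\psi(0)\eta_*\varepsilon$, which exceeds $\gamma_0$ for small $\varepsilon$. By Lemma \ref{L.spectrum} we then have $\gamma=\gamma_0$, and $aN\gamma\sim\varepsilon^3/4$. \qed

\section{Proof of Theorem \ref{T.hopf}}\label{sec-hopf}

We use the Hopf bifurcation theorem in the following form, see \cite[Chapter 6]{Henry}. Let $\Phi$ be a smooth map from $Z\times\R$ to a Banach space $Z$, defined near $(0,\eta_0)$, with $\Phi(0,\eta)=0$. Suppose that the spectrum of $D_x\Phi(0,\eta_0)$ consists of two algebraically simple eigenvalues $\pm i\omega\neq0$ and a compact subset of $\{\Re s<0\}$. Suppose further that the real part of these eigenvalues has nonzero derivative with respect to $\eta$ at $\eta_0$. Then there are $\eta_n\to\eta_0$ and non-constant periodic solutions of $\partial_tx=\Phi(x,\eta_n)$ that converge uniformly to $0$.

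\textbf{Step 1:} We verify these assumptions for the equation for $(q,h)$ from Section \ref{subsec-linear} with $\beta=\kappa=1$. It corresponds to \eqref{model} with $N=1$, $a_1=1+\eta$ and all other coefficients equal to $1$. By Lemma \ref{L.roots} and the implicit function theorem, for $\theta$ close to $1$ there is $\eta_0(\theta)$ such that
\[
\Re\rho(\theta,\eta_0)=0,\qquad \partial_\eta\Re\rho(\theta,\eta_0)>0,\qquad \eta_0(\theta)\to\eta_*\quad\text{as }\theta\to1 .
\]
By Lemmas \ref{L.spectrum} and \ref{L.roots}, the spectrum of $T$ in $\{\Re s>-\gamma_0\}$ at $\eta=\eta_0$ consists of two simple, purely imaginary eigenvalues close to $\pm i$, and these cross the imaginary axis with nonzero speed. Multiplication by the positive factor $A$ preserves these properties. We obtain non-constant periodic solutions arbitrarily close to \eqref{eq-eta}, with $\eta$ arbitrarily close to $\eta_0$.

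\textbf{Step 2:} We check that these solutions are admissible. They satisfy $v,w>0$, $\sum_jc_j=1$ and $\sum_jj|c_j|<\infty$, but closeness in $Z$ does not by itself imply $c_j\geq0$. However, $c$ solves the forward equation of a birth--death chain with positive, bounded and periodic rates. The transition matrix over one period is stochastic and has strictly positive entries, so it strictly decreases the $\ell^1$ norm of every sequence that takes both signs. Since it fixes $c(0)$, we must have $c_j(0)\geq0$ for all $j$.

\textbf{Conclusion:} The periodic solutions have the mass of \eqref{eq-eta}, so $M/N\geq A\theta/(1-\theta)\geq\theta/(1-\theta)$. Choosing $\theta$ close enough to $1$ proves the theorem with $a_*=1+\eta_*$. \qed

\end{document}
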